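\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ml}{\mathcal}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Exact lifespan asymptotics and critical exponents\\ for semilinear fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

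\begin{document}
\maketitle

\begin{abstract}
We consider $u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\delta u_t=|u|^p\mu(|u|)$ with small data. At the Fujita-type exponent $\pc$, and for $\mu$ violating the Dini condition, Chen and Girardi estimated the lifespan from both sides, with two different constants inside an exponential and mostly in low dimensions. We find the exact constant, without assuming convexity of the nonlinearity. This result, and global existence under the Dini condition, hold in every dimension $n>2\delta$ when $\sigma-1\le2\delta\le\sigma$, in particular for the classical damped wave equation. For non-effective damping with $\sigma>1$ they hold for $n<\bar n(\sigma)$, and we show that the Dini condition stops being sufficient exactly at $n=\bar n(\sigma)$. For $n>\bar n(\sigma)$ we determine the critical exponent of the pure power problem, answering a question of D'Abbicco and Ebert. It is larger than $\pc$.

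\medskip
\noindent\textbf{AMS Classification (2020)} 35L15, 35G25, 35R11, 35B33, 35B44
\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\delta u_t=g(u):=|u|^p\mu(|u|),&x\in\R^n,\ t>0,\\
u(0,x)=\eps u_0(x),\quad u_t(0,x)=\eps u_1(x),&x\in\R^n,
\end{cases}
\end{equation}
where $\sigma\ge1$, $\delta\in[0,\sigma]$, $p>1$, and $\mu$ is a modulus of continuity or the constant $1$. The damping is \emph{effective} if $2\delta<\sigma$ and \emph{non-effective} if $2\delta>\sigma$; $2\delta=\sigma$ is the \emph{limit case}. We sharpen the estimates of Chen and Girardi \cite{CG} for the lifespan $T_\eps$ to an asymptotic formula, and we study in which dimensions such a formula can hold. After fixing notation, we review what is known for pure powers and then for general $\mu$.

\subsection{Notation}
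We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $q'$ for the conjugate exponent, $\jb x=(1+|x|^2)^{1/2}$, $a_+=\max\{a,0\}$ and $|D|^{2s}=(-\Delta)^s$. Constants $c,C>0$ and those implicit in $\lesssim$ do not depend on $\eps$ unless we say so. The letter $\lambda$ denotes a power of $2$, and $P_\lambda=\chi(D/\lambda)$ is a Littlewood--Paley decomposition, with $\chi$ radial and supported in $\{1/2\le|\xi|\le2\}$. The Wiener amalgam space $\ell^aL^b$ has norm $(\sum_Q\|w\|_{L^b(Q)}^a)^{1/a}$, where $Q$ runs over the unit lattice cubes. We always assume $n>\vartheta$, where
\[
\vartheta:=\min\{2\delta,\sigma\},\qquad \kappa:=2\sigma-\vartheta,\qquad \alpha:=\frac{n-\vartheta}{\kappa},\qquad \pc:=1+\frac{2\sigma}{n-\vartheta}.
\]
Note that $\alpha\pc=1+n/\kappa$. We also put
\[
\omega:=n-\vartheta-\frac{2\sigma}{p-1},\qquad \beta:=n+1-\frac{np}2,\qquad m:=2\delta+1-\sigma .
\]
The number $\omega$ increases with $p$ and vanishes at $p=\pc$.

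\subsection{Power nonlinearities}
Let $\mu\equiv1$. The test function method excludes global solutions with positive mass for $p<\pc$, and for effective damping $\pc$ is known to be the critical exponent under restrictions on $n$ \cite{DE17,DF}. For the classical damped wave equation at $p=\pc=1+2/n$, the quantity $\eps^{2/n}\log T_\eps$ stays between two positive constants \cite{LiZhou,IO,LaiZhou}.

For non-effective damping with $\sigma>1$, D'Abbicco and Ebert \cite{DE} proved global existence for $p>\pc$ when $n\le\bar n(\sigma)$. Here $\bar n(\sigma)>2\sigma$ is the positive root of
\[
n^2-(3\sigma-2)n-2\sigma=0 .
\]
Equivalently, $n<\bar n(\sigma)$ if and only if $\beta<0$ at $p=\pc$. They left open whether the critical exponent changes in higher dimensions. The strongly damped wave equation $\sigma=\delta=1$, which we do not treat, has been studied very recently. Chen \cite{Chen} showed that its critical exponent for radial data is the Strauss exponent when $n\ge4$; that paper also surveys the results for $n\le3$. A passage from a Fujita-type to a Strauss-type existence exponent appears for a damped double dispersion equation in \cite{DL}.

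\subsection{Moduli of continuity at the critical exponent}
Let $p=\pc$ and define
\[
h(t):=\int_1^t\mu(s^{-\alpha})\,\frac{\mathrm ds}{s}=\frac1\alpha\int_{t^{-\alpha}}^1\frac{\mu(\tau)}{\tau}\dd\tau,\qquad 1\le t\le\infty .
\]
The \emph{Dini condition} is $h(\infty)<\infty$. For the classical damped wave equation, Ebert, Girardi and Reissig \cite{EGR} found that it separates global existence from blow-up when $n\le2$. This was extended to $n=3$ by Girardi \cite{Gir}, and to $n=4$ by Tang and Duong \cite{TD}, who also estimated the lifespan.

Chen and Girardi \cite{CG} treated general $\sigma$ and $\delta$. They proved global existence under the Dini condition. When that condition fails, their lifespan bounds amount to
\begin{equation}\label{old}
c\le\eps^{p-1}h(T_\eps)\le C .
\end{equation}
Their existence proofs need $n<2\sigma$ in the effective case and $n\le2\sigma$ in the non-effective case, and their upper bound needs $g$ to be convex. Since $h$ grows at most logarithmically, \eqref{old} does not determine $T_\eps$ even up to a factor $T_\eps^{o(1)}$.

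\subsection{Aims of this paper}
We ask whether $\eps^{p-1}h(T_\eps)$ has a limit, and whether the Dini condition is the threshold in all dimensions.

The limit exists and is explicit (Theorem \ref{Tlife}). This, and global existence under the Dini condition (Theorem \ref{Tdini}), hold in all dimensions if $\sigma-1\le2\delta\le\sigma$. For non-effective damping with $\sigma>1$ the answer to the second question is negative: the Dini condition is the threshold if and only if $n<\bar n(\sigma)$ (Theorem \ref{Tfail}). For $n>\bar n(\sigma)$ the critical exponent itself changes, and Theorem \ref{Tcrit} determines it.

Some cases remain. For $2\delta<\sigma-1$ we enlarge the range of $n$ but keep a restriction, and we do not know the optimal one. We do not treat $\sigma=1<2\delta$. Nor do we decide what happens exactly at the new critical exponent.

\subsection{Difficulties and origin of the methods}
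In high dimensions we have no $L^\infty$ bound in the effective case, and the propagator loses too many derivatives in $L^p$ for $p$ near $1$. We work in amalgam spaces, where the loss depends only on how far a wave travels before it is damped.

The exact constant comes from an ordinary differential equation for the mass. Such a reduction is classical for absorbing critical nonlinearities; see \cite{HKN} for damped waves. To finish the upper bound we use the differential inequality of Ikeda and Sobajima \cite{IS}, with polynomially decaying test functions as in \cite{DF,CG}.

To prove blow-up above $\pc$ we test with solutions of the adjoint equation, in the spirit of Yordanov and Zhang \cite{YZ}, and iterate from one scale to a larger one. The closest earlier argument is the iteration in \cite{Chen} for $\sigma=\delta=1$, which uses a positive adjoint solution. Our adjoint solutions oscillate, so we must show that the source does not cancel its own radiation. This requires upper bounds that match the iteration step by step.

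\section{Main results}
We always assume the following.
\begin{itemize}
\item[(H)] $\mu$ is continuous, non-decreasing and bounded on $[0,\infty)$, positive on $(0,\infty)$, and
$|g(u)-g(v)|\lesssim(|u|+|v|)^{p-1}|u-v|$ for $u,v\in\R$.
\end{itemize}
The last inequality holds if $\tau\mu'(\tau)\lesssim1$, and it also holds if $g$ is convex. The choice $\mu\equiv1$ is allowed.

Let $u_\lin(t)=K_0(t)*u_0+K_1(t)*u_1$ be the solution of the linear problem, and let
\[
\ml K[f](t):=\int_0^tK_1(t-s)*f(s)\dd s .
\]
We fix a small $\lambda_0=\lambda_0(\sigma,\delta)$ and put $w^\lo=\sum_{\lambda\le\lambda_0}P_\lambda w$ and $w^\hi=w-w^\lo$. With $\underline p=\min\{p,2\}$, the spaces for solutions and sources are
\[
(X,Y):=\begin{cases}
\big(L^p\cap\ell^{p\underline p}L^{2p},\ L^1\cap\ell^{\underline p}L^2\big)&\text{if }2\delta<\sigma,\\
\big(L^p\cap L^\infty,\ L^1\cap L^\infty\big)&\text{if }2\delta\ge\sigma .
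\end{cases}
\]

\begin{defn}
Real data $u_0,u_1\in L^1$ are \emph{admissible} if $u_\lin^\hi\in\ml C([0,\infty),X)$ and $\|u_\lin^\hi(t)\|_X\lesssim e^{-ct}$. Their \emph{mass} is $M=\int u_1$ if $\delta>0$, and $M=\int(u_0+u_1)$ if $\delta=0$. A \emph{solution} is a function $u\in\ml C([0,T),X)$ with $u=\eps u_\lin+\ml K[g(u)]$. The \emph{lifespan} $T_\eps$ is the largest such $T$.
\end{defn}

Data are always assumed admissible, and solutions exist and are unique in all the cases below. Schwartz data are admissible, because for $|\xi|\ge\lambda_0/2$ each derivative of $\widehat K_j$ is $O(e^{-ct}\jb\xi^C)$. In the effective case with $p=\pc\ge2$, data in $(H^\sigma\cap L^1)\times(L^2\cap L^1)$ are admissible by energy decay and the embedding $H^\sigma\subset L^2\cap L^{2p}=:X_0$, since $X_0\subset X$.

\subsection{On the range of validity of the Dini condition}
For $p=\pc$ put $d:=(\sigma-1-2\delta)_+$ and
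\[
\Gamma:=\max\Big\{dn\Big(\frac1p-\frac12\Big),\ dn\Big(\frac1{p^2}-\frac12\Big)_++\frac{n(p-1)}{2p}\Big\}.
\]
We say that (R) holds if one of the following conditions does:
\[
\text{(R1)}\ \ 2\delta<\sigma,\ \ \Gamma<\sigma+2\delta;\qquad
\text{(R2)}\ \ 2\delta=\sigma;\qquad
\text{(R3)}\ \ 2\delta>\sigma>1,\ \ n<\bar n(\sigma).
\]
For $2\delta<\sigma$ we have $n(p-1)/(2p)=n\sigma/(n+\kappa)<\sigma$. Hence (R1) holds \emph{for all $n>2\delta$} when $\sigma-1\le2\delta<\sigma$. It also holds for every effective damping when $n\le2\sigma+2\delta$, that is, when $p\ge2$.

\begin{theorem}\label{Tdini}
Let $p=\pc$ and assume \textup{(R)}. If $\mu$ satisfies the Dini condition, then $T_\eps=\infty$ for small $\eps$, and $\|u(t)\|_X\lesssim\eps\jb t^{-1/p}$.
\end{theorem}

The bound on $n$ in (R3) is optimal.

\begin{theorem}\label{Tfail}
Let $2\delta>\sigma>1$, $n\ge\bar n(\sigma)$, $p=\pc$ and $M>0$. Suppose that $\mu(\tau)\gtrsim(\log\frac1\tau)^{-\gamma}$ near $\tau=0$ for some $\gamma\in(1,2)$. Then $T_\eps<\infty$ for every $\eps>0$.
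\end{theorem}

This applies, for instance, to the Dini modulus $\mu(\tau)=(\log(e+1/\tau))^{-3/2}$.

\subsection{On the exact asymptotics of the lifespan}
Define the profile $G$ by
\[
\widehat G(\xi):=\begin{cases}
|\xi|^{-2\delta}e^{-|\xi|^\kappa}&\text{if }2\delta<\sigma,\\
\frac2{\sqrt3}|\xi|^{-\sigma}e^{-|\xi|^\sigma/2}\sin\big(\frac{\sqrt3}2|\xi|^\sigma\big)&\text{if }2\delta=\sigma,\\
|\xi|^{-\sigma}\sin(|\xi|^\sigma)&\text{if }2\delta>\sigma,
\end{cases}
\]
where $\widehat w(\xi)=\int e^{-ix\cdot\xi}w(x)\dd x$. Under (R) we have $G\in L^{\pc}$, by Lemma \ref{Lprof}.

\begin{theorem}\label{Tlife}
Let $p=\pc$ and assume \textup{(R)}. If $\mu$ does not satisfy the Dini condition, then
\begin{equation}\label{limit}
\lim_{\eps\to0}\ \eps^{p-1}h(T_\eps)=\tau_*:=\frac1{(p-1)\,M_+^{p-1}\,\|G\|_p^p}\ \in(0,\infty].
\end{equation}
\end{theorem}

\begin{remark}
No sign condition is imposed. For $M\le0$ the limit is infinite. So for sign-changing data the upper bound in \eqref{old} requires $M>0$; positivity of the weighted integral used in \cite{CG} does not suffice.
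\end{remark}

\begin{remark}
We assume that $\mu$ is bounded because solutions need not be. This costs nothing in the range of \cite{CG}. There $X\subset L^\infty$, or else $n<2\sigma$ and $X$ can be replaced by $X\cap L^\infty$. The solutions of Section \ref{Sex} then remain uniformly small, and the upper bound uses only the monotonicity of $\mu$ at large arguments.
\end{remark}

\subsection{On the critical exponent in high dimensions}
Let $p_{\mathrm S}>1$ be the exponent at which $\omega=\beta$, and $p_{\mathrm D}$ the one at which $(p-1)\omega=(m-1)\beta$. For non-effective damping,
\[
p_{\mathrm S}=\frac{n+2\sigma+2+\sqrt{(n+2\sigma+2)^2+8n(\sigma-1)}}{2n},\qquad
p_{\mathrm D}=\frac{2(mn+2\delta)}{(m+1)n-2\sigma}.
\]
Both equal $\pc$ if $n=\bar n(\sigma)$, and both exceed $\pc$ if $n>\bar n(\sigma)$.

\begin{theorem}\label{Tcrit}
Let $2\delta>\sigma>1$, $n\ge\bar n(\sigma)$ and $\mu\equiv1$. Put $p_*:=\min\{p_{\mathrm S},p_{\mathrm D}\}$.
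\begin{itemize}
\item[(i)] If $p>p_*$, then $T_\eps=\infty$ for small $\eps$.
\item[(ii)] If $1<p<p_*$ and $M>0$, then $T_\eps\le\eps^{-C}$ for small $\eps$.
\end{itemize}
\end{theorem}

No symmetry of the data is assumed. In particular, for $n>\bar n(\sigma)$ the lifespan at $p=\pc$ is at most polynomial in $1/\eps$. The exponential estimate of \cite[Proposition 1.1]{CG} therefore does not extend to these dimensions.

\subsection{Some examples}
\begin{exam}
For $u_{tt}-\Delta u+u_t=|u|^{1+2/n}$ the profile is $G=(4\pi)^{-n/2}e^{-|x|^2/4}$. For every $n\ge1$ and $M>0$,
\[
\lim_{\eps\to0}\eps^{2/n}\log T_\eps=2\pi n\Big(1+\frac2n\Big)^{n/2}M^{-2/n}.
\]
For the damped plate equation $(\sigma,\delta)=(2,0)$, condition (R1) means $n\le9$, whereas \cite{CG} covers $n\le3$.
\end{exam}

\begin{exam}
Assume (R), $M>0$ and $\mu(\tau)=(\log\frac1\tau)^{-\gamma}$ near $0$. Then
\[
\log T_\eps\sim\big((1-\gamma)\alpha^\gamma\tau_*\eps^{1-p}\big)^{\frac1{1-\gamma}}\quad(0\le\gamma<1),\qquad
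\log\log T_\eps\sim\alpha\tau_*\eps^{1-p}\quad(\gamma=1).
\]
\end{exam}

\begin{exam}
Let $\sigma=2$ and $n=5$, so that $\pc=7/3$. The critical exponent is $p_{\mathrm D}=26/11$ for $\delta=3/2$, and $p_{\mathrm S}=(11+\sqrt{161})/10$ for $\delta=2$.
\end{exam}

\section{Existence results and the lower bound for the lifespan}\label{Sex}
\subsection{Outline of the proofs}
From now on $f:=g(u)\ge0$. At $p=\pc$ we show that $u(t,x)$ is close to $\eps z(t)t^{-\alpha}G(t^{-1/\kappa}x)$, where $\eps z(t)$ is the mass of the data plus the mass produced by $f$ up to time $t$. In the variable $\tau=\eps^{p-1}h(t)$, the function $z$ approximately solves
\begin{equation}\label{ode}
\ml Z'=\|G\|_p^p\,|\ml Z|^p,\qquad\ml Z(0)=M .
\end{equation}
The maximal interval of existence of $\ml Z$ is $[0,\tau_*)$. Under the Dini condition $\tau$ remains small for all times.

\subsection{Linear estimates}
Put $r=|\xi|$, $\nu_\pm=\frac12(r^{2\delta}\pm\sqrt{r^{4\delta}-4r^{2\sigma}})$ and $\nu=\sqrt{r^{2\sigma}-r^{4\delta}/4}$. According to whether $\nu_\pm$ or $\nu$ is real, we use
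\begin{align}
\widehat K_1&=\frac{e^{-t\nu_-}-e^{-t\nu_+}}{\nu_+-\nu_-},&\widehat K_0&=\frac{\nu_+e^{-t\nu_-}-\nu_-e^{-t\nu_+}}{\nu_+-\nu_-},\label{real}\\
\widehat K_1&=e^{-tr^{2\delta}/2}\,\frac{\sin t\nu}{\nu},&\widehat K_0&=e^{-tr^{2\delta}/2}\Big(\cos t\nu+\frac{r^{2\delta}}{2\nu}\sin t\nu\Big).\label{osc}
\end{align}
We say that a symbol has \emph{size $S$ at frequency $\lambda$} if its derivatives of each order $k$ are $O(S\lambda^{-k})$ for $\lambda/2\le r\le2\lambda$. The corresponding dyadic piece of its kernel then has $L^q$ norm $O(S\lambda^{n/q'})$.

Suppose $2\delta>\sigma>1$. As $\lambda\to0$, the phase $\lambda^{-\sigma}\nu(\lambda r)$ converges smoothly on the support of $\chi$ to $|\xi|^\sigma$, whose gradient and Hessian determinant do not vanish there. For $\lambda\le\lambda_0$ and $N\ge0$ consider
\[
\ml O(y)=\int e^{iy\cdot\xi\pm iN\lambda^{-\sigma}\nu(\lambda|\xi|)}\,\mathfrak b(\xi)\dd\xi,
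\]
with $\mathfrak b$ in a bounded set of smooth functions supported in $\{1/2\le|\xi|\le2\}$. Stationary and non-stationary phase \cite[Chapter VIII]{Stein} give a constant $C_1=C_1(\sigma)$ such that, for every $k$,
\begin{equation}\label{stat}
|\ml O(y)|\lesssim\jb N^{-n/2},\qquad |\ml O(y)|\lesssim(1+N+|y|)^{-k}\quad\text{unless }\ \frac{2N}{C_1}\le|y|\le C_1N .
\end{equation}
The next lemma is a dyadic form of estimates of the kind proved in \cite{DE17,DE}.

\begin{lemma}\label{Llow}
Let $\lambda\le\lambda_0$ and $j\in\{0,1\}$.
\begin{itemize}
\item[(a)] If $2\delta\le\sigma$, then $\|P_\lambda K_j(t)\|_q\lesssim\lambda^{n/q'-\vartheta}e^{-ct\lambda^\kappa}$ for $1\le q\le\infty$.
\item[(b)] If $2\delta>\sigma>1$, $1\le b\le q$ and $1/b+1/q\ge1$, then
\[
\|P_\lambda K_j(t)\|_{L^b\to L^q}\lesssim\min\{\lambda^{-\sigma},\jb t\}\,\lambda^{n(\frac1b-\frac1q)}\jb{t\lambda^\sigma}^{n(\frac1q-\frac12)}e^{-ct\lambda^{2\delta}} .
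\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $2\delta<\sigma$, then $\nu_+/r^{2\delta}$ and $\nu_-/r^\kappa$ are smooth functions of $r^{2\sigma-4\delta}$ that equal $1$ at the origin. If $2\delta=\sigma$, then $\nu=\frac{\sqrt3}2r^\sigma$. In both cases $\widehat K_j$ has size $\lambda^{-\vartheta}e^{-ct\lambda^\kappa}$.

(b) If $t\lambda^\sigma\le1$, the symbols have size $\jb t$. Otherwise rescale \eqref{osc} and apply \eqref{stat} with $N=t\lambda^\sigma$. This gives the cases $(b,q)=(1,\infty)$ and $(1,1)$. Plancherel's theorem gives $(2,2)$, and interpolation gives the rest.
\end{proof}

\begin{lemma}\label{Lprof}
Let $p=\pc$ and assume \textup{(R)}. Put $e_q:=\alpha-n/(\kappa q)$, so that $e_p=1/p$. For $q\ge p$ close to $p$ we have $\|K_j^\lo(t)\|_q\lesssim\jb t^{-e_q}$. Moreover, as $t\to\infty$,
\[
t^\alpha K_1^\lo(t,t^{1/\kappa}\cdot)\to G,\qquad t^\alpha u_\lin(t,t^{1/\kappa}\cdot)\to MG\qquad\text{in }L^p .
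\]
\end{lemma}
\begin{proof}
Put $N=t\lambda^\kappa$. Lemma \ref{Llow} bounds $t^{e_q}\|P_\lambda K_j(t)\|_q$ by $N^{e_q}e^{-cN}$ under (R1) or (R2), and by $N^{e_q}\jb N^{n(1/q-1/2)}$ under (R3). In the latter case $e_p+n(1/p-1/2)=\beta/p<0$. So for $q$ near $p$ both bounds are $O(\min\{N^c,N^{-c}\})$. Summing in $\lambda$ proves the first claim for $t\ge1$; for $t\le1$ we sum $\lambda^{\kappa e_q}$ instead.

The same bound shows that the part of $t^\alpha K_j^\lo(t,t^{1/\kappa}\cdot)$ with frequencies outside $[1/L,L]$ tends to $0$ in $L^p$ as $L\to\infty$, uniformly in $t$. The Fourier transforms of these kernels are $t^{-\vartheta/\kappa}\widehat K_j^\lo(t,t^{-1/\kappa}\xi)$. By \eqref{real} and \eqref{osc} they converge smoothly on compact subsets of $\R^n\setminus\{0\}$. The limit is $\widehat G$ if $j=1$ or $\delta=0$, and $0$ otherwise. Hence the kernels converge in $L^p$. The claim for $u_\lin$ follows from Minkowski's inequality, continuity of translations in $L^p$, dominated convergence and admissibility.
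\end{proof}

If $\widehat w$ is supported in $\{|\xi|\le2\lambda\}$ with $\lambda\ge1$, then $w$ is its own convolution with a rescaled Schwartz function. Young's inequality on cubes gives the Bernstein inequality
\begin{equation}\label{bern}
\|w\|_{\ell^aL^q}\lesssim\lambda^{n(1/b-1/q)}\|w\|_{\ell^aL^b},\qquad b\le q .
\end{equation}
In particular $\|w^\lo\|_X\lesssim\|w^\lo\|_p$.

\begin{lemma}\label{Lhigh}
If $2\delta\ge\sigma$, then $\|K_1^\hi(t)\|_1\lesssim e^{-ct}$. If $p=\pc$ and \textup{(R1)} holds, then $\int_0^\infty\jb t\,\|K_1^\hi(t)\|_{Y\to X}\dd t<\infty$.
\end{lemma}
\begin{proof}
On compact subsets of $\R^n\setminus\{0\}$ the characteristic roots have real part at most $-c$, so $\widehat K_1$ has size $e^{-ct}$. It remains to consider large $\lambda$.

\emph{The limit and non-effective cases.} If $2\delta>\sigma$, then $\nu_+\approx r^{2\delta}$ and $\nu_-\approx r^{2\sigma-2\delta}\gtrsim1$. So $\widehat K_1$ has size $\lambda^{-2\delta}e^{-ct}$. By \eqref{osc} the same is true if $2\delta=\sigma$. Now sum in $\lambda$.

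\emph{The effective case.} Put $S=\lambda^{-\sigma}e^{-ct\lambda^{2\delta}}$ and $L=\lceil\lambda^d\rceil$. A derivative of $e^{\pm it\nu}$ costs $t\lambda^{\sigma-1}\le(t\lambda^{2\delta})L$. So by \eqref{osc}, after decreasing $c$, the derivatives of order $k\le n+1$ of $\chi(\xi/\lambda)\widehat K_1$ are $O(SL^k)$. If $w$ is supported in a cube of side $L$ with centre $x_0$, Plancherel's theorem gives
\[
\big\|\jb{(x-x_0)/L}^{n+1}P_\lambda K_1(t)*w\big\|_2\lesssim S\|w\|_2 .
\]
By Young's inequality for sequences, $P_\lambda K_1(t)$ has norm $O(S)$ on the space $\ell^a_LL^2$ built on cubes of side $L$. For $1\le a\le2$ we have $\|w\|_{\ell^a_LL^2}\le\|w\|_{\ell^aL^2}\le L^{n(1/a-1/2)}\|w\|_{\ell^a_LL^2}$. Therefore
\[
\|P_\lambda K_1(t)\|_{\ell^aL^2\to\ell^aL^2}\lesssim S\lambda^{dn(1/a-1/2)} .
\]
For the $L^p$ norm we take $a=\underline p$, and use $\ell^pL^2\subset L^p$ if $p\le2$ and Bernstein's inequality if $p>2$. For the $\ell^{p\underline p}L^{2p}$ norm we take $a=\min\{p\underline p,2\}\ge\underline p$ and use \eqref{bern}. We obtain $\|P_\lambda K_1(t)\|_{Y\to X}\lesssim S\lambda^\Gamma$. Finally, $\int_0^\infty\jb tS\lambda^\Gamma\dd t\lesssim\lambda^{\Gamma-\sigma-2\delta}$, which is summable by (R1).
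\end{proof}

By (H) and H\"older's inequality, $g:X\to Y$ is Lipschitz on bounded sets and $\|g(u)\|_Y\lesssim\|u\|_X^p$. By Lemmas \ref{Llow} and \ref{Lhigh}, $\|K_1(t)\|_{Y\to X}$ is locally integrable in $t$ in the setting of each of our theorems. The contraction principle therefore gives a unique maximal solution, and $\|u(t)\|_X$ is unbounded if $T_\eps<\infty$.

\subsection{The equation for the mass}
In this subsection $p=\pc$ and (R) holds. Fix $q>p$ so close to $p$ that Lemma \ref{Lprof} applies, $e_q<1$ and $X\subset L^q$. For $\Lambda\ge1$ put
\[
F(t):=\int_0^t\|f(s)\|_1\dd s,\qquad T^\Lambda:=\sup\{t<T_\eps:F(t)\le\Lambda\eps\}.
\]
Constants in this subsection may depend on $\Lambda$.

\begin{lemma}\label{Lapr}
If $\eps\le\eps_0(\Lambda)$ and $t<T^\Lambda$, then $\jb t^{1/p}\|u(t)\|_X+\jb t^{e_q}\|u(t)\|_q\lesssim\eps$. Consequently, either $T^\Lambda=\infty$, or $T^\Lambda<T_\eps$ and $F(T^\Lambda)=\Lambda\eps$.
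\end{lemma}
\begin{proof}
Let $\ml N(t)$ be the supremum of the left side over $[0,t]$. Then $\|f(s)\|_Y\lesssim\ml N(t)^p\jb s^{-1}$ for $s\le t$. We estimate the parts of $\ml K[f](t)$ in $X$ with $e=1/p$, and in $L^q$ with $e=e_q$. The low frequencies contribute $O(\jb t^{-e}F(t))$ from $s\le t/2$. Since $e<1$, they contribute $O(\jb t^{-e}\ml N^p)$ from $s\ge t/2$. The high frequencies contribute $O(\jb t^{-1}\ml N^p)$ by Lemma \ref{Lhigh}. Thus $\ml N\le C(\eps+\Lambda\eps+\ml N^p)$. As $\ml N$ is continuous and $\ml N(0)\lesssim\eps$, the bound follows. The last assertion follows from the continuation criterion.
\end{proof}

In particular, for $t_1\le t_2<T^\Lambda$,
\begin{equation}\label{short}
F(t_2)-F(t_1)\lesssim\eps^p\log\frac{1+t_2}{1+t_1},
\end{equation}
and so $T^\Lambda>1/\eps$ for small $\eps$. Define
\begin{gather*}
z(t):=M+\eps^{-1}F(t),\qquad v(t,y):=\eps^{-1}t^\alpha u(t,t^{1/\kappa}y),\\
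\ml D_t:=\{(s,x):1/\eps\le s\le t,\ |x|^\kappa>s\eps^{-1/2}\}.
\end{gather*}

\begin{prop}\label{Pmass}
Fix $\Lambda\ge1$ and $0<B<\tau_*$. As $\eps\to0$, uniformly for $t\in[1/\eps,T^\Lambda)$ with $\eps^{p-1}h(t)\le B$,
\[
\|v(t)-z(t)G\|_p=o(1),\qquad\iint_{\ml D_t}f=o(\eps),\qquad z(t)=\ml Z(\eps^{p-1}h(t))+o(1).
\]
\end{prop}
\begin{proof}
By Lemma \ref{Lapr}, the quantities $|z|$, $\|v\|_p$ and $\|v\|_q$ are bounded on $[1,T^\Lambda)$.

\emph{Step 1: removing $v$ from the argument of $\mu$.} For measurable $E\subset\R^n$,
\begin{equation}\label{resc}
\eps^{-1}\int_{s^{1/\kappa}E}f(s,x)\dd x=\frac{\eps^{p-1}}s\int_E|v|^p\mu(\eps s^{-\alpha}|v|)\dd y .
\end{equation}
Split $E$ according to whether $\eps|v|\le1$, $1<\eps|v|\le s^{\alpha/2}$ or $\eps|v|>s^{\alpha/2}$. Using the $L^q$ bound on the last two sets, we get
\begin{equation}\label{up}
\int_E|v|^p\mu(\eps s^{-\alpha}|v|)\dd y\le\mu(s^{-\alpha})\|v\|_{L^p(E)}^p+C\eps^{q-p}\big(\mu(s^{-\alpha/2})+s^{-\alpha(q-p)/2}\big).
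\end{equation}
Since $\int_1^t\mu(s^{-\alpha/2})\,\mathrm ds/s=2h(\sqrt t)\le2h(t)$, the last term has integral $o(1)$ over $[1,t]$ against $\eps^{p-1}\mathrm ds/s$. In the other direction,
\begin{equation}\label{down}
\int_{\R^n}|v|^p\mu(\eps s^{-\alpha}|v|)\dd y\ge\mu(\eps^2s^{-\alpha})\,\|(|v|-\eps)_+\|_p^p .
\end{equation}
Here $\mu(\eps^2s^{-\alpha})\le\mu(s^{-\alpha})$, and a change of variable gives
\begin{equation}\label{shift}
\int_1^t\big(\mu(s^{-\alpha})-\mu(\eps^2s^{-\alpha})\big)\frac{\mathrm ds}s\le h(\eps^{-2/\alpha})\lesssim\log\frac1\eps .
\end{equation}

\emph{Step 2: the profile.} Let $\ml E(t)=\|v(t)-z(t)G\|_p$. For $E=\{|y|^\kappa>\eps^{-1/2}\}$ we have $\|v(s)\|_{L^p(E)}^p\lesssim\ml E(s)+o(1)$. So \eqref{resc} and \eqref{up} give
\begin{equation}\label{out}
\eps^{-1}\iint_{\ml D_t}f\lesssim o(1)+\eps^{p-1}\int_{1/\eps}^t\ml E\dd h .
\end{equation}
Put $G_{t,s}(y)=t^\alpha K_1^\lo(t-s,t^{1/\kappa}y)$. By Lemma \ref{Lprof} and the proof of Lemma \ref{Lapr},
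\[
v(t)=MG+\eps^{-1}\int_0^{t/2}\!\!\int_{\R^n}G_{t,s}(\cdot-t^{-1/\kappa}x)f(s,x)\dd x\dd s+o(1)\quad\text{in }L^p,
\]
and $\|G_{t,s}\|_p\lesssim1$ for $s\le t/2$. We compare the integral with $\eps^{-1}F(t)G$. By \eqref{short}, the times $s\le1/\eps$ and $s\ge\eps t$ contribute $o(1)$ to both expressions. At the remaining points outside $\ml D_t$ we have $s/t\le\eps$ and $|x|^\kappa/t\le\eps^{1/2}$. There $\|G_{t,s}(\cdot-t^{-1/\kappa}x)-G\|_p=o(1)$, by Lemma \ref{Lprof} and the continuity of translations and dilations in $L^p$. Together with \eqref{out} this gives
\[
\ml E(t)\le o(1)+C\eps^{p-1}\int_{1/\eps}^t\ml E\dd h .
\]
Gronwall's inequality yields $\ml E(t)\le o(1)e^{CB}$. This and \eqref{out} prove the first two claims.

\emph{Step 3: the mass.} By Step 2, both $\|v\|_p^p$ and $\|(|v|-\eps)_+\|_p^p$ equal $|z|^p\|G\|_p^p+o(1)$ for $s\ge1/\eps$. Integrating \eqref{resc} with $E=\R^n$, and using \eqref{short} and \eqref{up}--\eqref{shift}, we obtain
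\[
z(t)=M+\|G\|_p^p\,\eps^{p-1}\int_1^t|z|^p\dd h+o(1).
\]
This also holds for $1\le t\le1/\eps$, by \eqref{short}. The function $\ml Z(\eps^{p-1}h(t))$ satisfies the same equation without error, so Gronwall's inequality proves the last claim.
\end{proof}

\subsection{Proofs of the existence statements}
\begin{proof}[Proof of Theorem \ref{Tdini} and of the lower bound in Theorem \ref{Tlife}]
Fix $0<B<\tau_*$ and take $\Lambda=\ml Z(B)-M+1$. Suppose that $T^\Lambda<\infty$ and $\eps^{p-1}h(T^\Lambda)\le B$. Lemma \ref{Lapr} and Proposition \ref{Pmass} then give $M+\Lambda=z(T^\Lambda)\le\ml Z(B)+o(1)$, which is false for small $\eps$. Hence, for small $\eps$,
\begin{equation}\label{alt}
T^\Lambda=\infty\qquad\text{or}\qquad\eps^{p-1}h(T^\Lambda)>B .
\end{equation}
Under the Dini condition the second alternative is impossible for small $\eps$, and Theorem \ref{Tdini} follows. If $h(\infty)=\infty$, then \eqref{alt} gives $\liminf\eps^{p-1}h(T_\eps)\ge B$ for every $B<\tau_*$.
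\end{proof}

Now let $2\delta>\sigma>1$ and let $p>1$ be arbitrary. Put $b_a:=n/(n-a)$. For $0\le a'\le a\le n/(p+1)$, the pair $(b,q)=(b_{a'},pb_a)$ is allowed in Lemma \ref{Llow}(b), which gives
\begin{equation}\label{master}
\|P_\lambda K_j(t)\|_{L^{b_{a'}}\to L^{pb_a}}^p\lesssim\lambda^{\sigma+(p-1)\omega+a-pa'}\jb{t\lambda^\sigma}^{\beta-a-1}e^{-ct\lambda^{2\delta}} .
\end{equation}
We will also use the identity
\begin{equation}\label{ident}
(p-1)(\beta-\omega)=p-1+\sigma(p+1)-\tfrac12np(p-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tcrit}(i)]
Since $p>\pc$, we have $\omega>0$. Take $a=0$ if $\beta\le0$ or $p>p_{\mathrm D}$. Otherwise $\omega>\beta>0$, and we take $a=\beta$. In that case $n-(p+1)\beta=\frac12np(p-1)-(p+1)>0$ by \eqref{ident}. In all cases $a\le n/(p+1)$ and
\[
\eta:=(p-1)(\omega-a)-(m-1)(\beta-a)_+>0 .
\]
Use \eqref{master} with $a'=a$ and substitute $N=t\lambda^\sigma$, so that $t\lambda^{2\delta}=N\lambda^{m-1}$. Both the integral and the supremum in $t$ of the right side are $O(\lambda^\eta\log(1/\lambda))$. Hence, with $q=pb_a$, the function $\|K_j^\lo(t)\|_{L^{b_a}\to L^q}$ lies in $L^p(0,\infty)\cap L^\infty(0,\infty)$.

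Put $\ml N(T)=\|u\|_{L^p((0,T),L^q)}+\sup_{t\le T}\|u(t)\|_\infty$. On $(0,T)$ the norms of $f$ in $L^1_tL^{b_a}_x$, $L^p_tL^q_x$ and $L^\infty_{t,x}$ are at most $\ml N^p$. We use Young's and Bernstein's inequalities with the first norm for the low frequencies, and Lemma \ref{Lhigh} with the other two for the high frequencies. This gives $\ml N\le C(\eps+\ml N^p)$, so $\ml N\lesssim\eps$ on $[0,T_\eps)$.

It remains to bound $\|u(t)\|_p$ on bounded intervals. There $\widehat K_1-t$ has size $\lambda^\sigma$ for small $\lambda$, so $\|K_1(t)\|_1$ is locally bounded. Since $\|f\|_p\le\|u\|_\infty^{p-1}\|u\|_p$, Gronwall's inequality gives the bound. Thus $T_\eps=\infty$.
\end{proof}

\section{Blow-up results and the upper bound for the lifespan}
\subsection{Strategy of the proofs}
Throughout this section $M>0$. Let $\ml L^*=\partial_t^2+|D|^{2\sigma}-|D|^{2\delta}\partial_t$. For test functions $\psi$ that vanish for $t\ge T$, where $T<T_\eps$, we have
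\begin{equation}\label{weak}
\iint f\psi+\eps\int u_1\psi(0)+\eps\int u_0\big(|D|^{2\delta}\psi-\psi_t\big)(0)=\iint u\,\ml L^*\psi .
\end{equation}
Indeed, $\widehat u(t,\xi)$ is bounded on bounded time intervals and solves the transformed equation for each $\xi$. We integrate by parts in $t$ and use Parseval's identity. This is legitimate below, because $\psi$ and each term of $\ml L^*\psi$ are integrable in $x$ and have integrable Fourier transforms.

A positive $\psi$ limits the mass that $f$ can place in a cylinder $\{t\le\rho^\kappa,\ |x|\le\rho\}$; for $\mu\equiv1$ the limit is $C\rho^\omega$. In the non-effective case an oscillating $\psi$ gives a lower bound. A mass $W$ at scale $\rho$ emits waves of frequency $1/\rho$. These travel to distance $\rho^m$ before they are damped, and they create there a mass $W^p\rho^{(m-1)\beta-(p-1)\omega}$. For $p<p_*$, finitely many such steps exceed the limit.

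\subsection{A positive test function}
Let $q_0=n+2\delta$ if $\delta>0$, and $q_0=n+2\sigma$ if $\delta=0$. The function $\varphi=\jb x^{-q_0}$ satisfies
\begin{equation}\label{phi}
\big||D|^{2s}\varphi\big|\lesssim\varphi\qquad\text{for }s\in\{\delta,\sigma\}.
\end{equation}
To see this for $s>0$, note that the low-frequency part of $|D|^{2s}$ has a kernel that is $O(\jb x^{-n-2s})$, by summing its dyadic pieces. The high-frequency part is $(1-\Delta)^k$, with $k$ large, followed by convolution with a bounded, rapidly decreasing kernel. Finally, $|(1-\Delta)^k\varphi|\lesssim\varphi$ and $\jb\cdot^{-n-2s}*\varphi\lesssim\varphi$.

Put $\psi(t,x)=(1-t)_+^{2p'}\varphi(x)$. For any function $V$ write $V_R(t,x)=V(t/R,x/R^{1/\kappa})$. The functional
\[
\ml J(R):=\frac{\eps M}2+\iint f\psi_R,\qquad R<T_\eps,
\]
is non-decreasing in $R$.

\begin{lemma}\label{Ltest}
There is $R_*\ge1$, independent of $\eps$, such that for $R_*\le R<T_\eps$,
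\begin{align}
\ml J(R)^{p-1}\mu\big(c\ml J(R)R^{-\alpha}\big)&\lesssim R^{(p-1)\omega/\kappa},\label{TA}\\
\ml J(R)^p\mu\big(c\ml J(R)R^{-\alpha}\big)&\lesssim R\ml J'(R)\qquad\text{if }p=\pc .\label{TB}
\end{align}
\end{lemma}
\begin{proof}
The data terms in \eqref{weak} for $\psi_R$, divided by $\eps$, tend to $M$ as $R\to\infty$. Put $\widetilde\psi=(1-t)_+^{2p'-2}\varphi$. Since $2\sigma/\kappa\le\min\{2,1+2\delta/\kappa\}$, estimate \eqref{phi} gives, for large $R$,
\[
\ml J(R)\le CR^{-2\sigma/\kappa}\iint|u|\,\widetilde\psi_R .
\]
We have $\iint\widetilde\psi_R\approx R^{1+n/\kappa}$ and $1+(n-2\sigma)/\kappa=\alpha$. So if $c$ is small, the set where $|u|\le\ell:=c\ml J(R)R^{-\alpha}$ contributes at most $\ml J(R)/2$. Elsewhere $|u|^p\le f/\mu(\ell)$. H\"older's inequality therefore gives
\begin{equation}\label{hold}
\iint fV_R\gtrsim\mu(\ell)\,\ml J(R)^pR^{-(p-1)\omega/\kappa}
\end{equation}
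for every weight $V\ge0$ such that $\widetilde\psi^{p'}V^{-1/(p-1)}$ is integrable on $(0,1)\times\R^n$.

The choice $V=\psi$ is allowed and gives \eqref{TA}. For \eqref{TB} take
\[
V=-t\psi_t-\kappa^{-1}x\cdot\nabla\psi\gtrsim\big(t+\min\{|x|^2,1\}\big)\psi ,
\]
for which $\iint fV_R=R\ml J'(R)$. This weight is allowed because $1/(\pc-1)\le n/2<1+n/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Tlife}]
Only the case $M>0$ needs a proof. Fix $0<B<\tau_*$ and define $t_B$ by $\eps^{p-1}h(t_B)=B$. Let $\Lambda$ be as in \eqref{alt}. Then $1/\eps<t_B<T^\Lambda$ for small $\eps$. By Proposition \ref{Pmass} and \eqref{short}, the integral of $f$ over $\{t\le t_B,\ |x|^\kappa\le t_B\eps^{-1/2}\}$ equals $\eps(\ml Z(B)-M+o(1))$.

Put $R_0=t_B/\eps$. If $T_\eps\le R_0$, then $\eps^{p-1}h(T_\eps)\le B+o(1)$. Suppose that $T_\eps>R_0$. On the set above $\psi_{R_0}=1+o(1)$, so $\ml J(R_0)\ge\eps\ml Z(B)/3$. For small $\eps$, \eqref{TB} gives $R\ml J'\gtrsim\ml J^p\mu(\eps^2R^{-\alpha})$. Integrating,
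\[
h(\eps^{-2/\alpha}T_\eps)-h(\eps^{-2/\alpha}R_0)=\int_{R_0}^{T_\eps}\mu(\eps^2R^{-\alpha})\frac{\mathrm dR}R\le C\big(\eps\ml Z(B)\big)^{1-p},
\]
with $C$ independent of $B$. Also $h(\eps^{-2/\alpha}R_0)\le h(t_B)+C\log(1/\eps)$. In both cases
\[
\limsup_{\eps\to0}\eps^{p-1}h(T_\eps)\le B+C\ml Z(B)^{1-p}.
\]
Letting $B\uparrow\tau_*$, so that $\ml Z(B)\to\infty$, we obtain \eqref{limit}.
\end{proof}

\subsection{Oscillating test functions}
From now on $2\delta>\sigma>1$. Thus $\kappa=\sigma$ and $m-1=2\delta-\sigma>0$. For $\phi$ with small frequency support define $w=w[\phi]$ by
\[
\widehat w(t,\xi)=\mathfrak a(t,\xi)\widehat\phi(\xi),\qquad\mathfrak a=e^{tr^{2\delta}/2}\Big(\cos t\nu+\frac{r^{2\delta}}{2\nu}\sin t\nu\Big).
\]
Then $\ml L^*w=0$, $w(0)=\phi$ and $w_t(0)=|D|^{2\delta}\phi$. Moreover,
\begin{equation}\label{amp}
|\mathfrak a|\lesssim1,\qquad|\mathfrak a-1|\lesssim tr^\sigma\qquad\text{when }tr^{2\delta}\lesssim1 .
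\end{equation}
Fix a smooth $\zeta$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$, and put $\zeta_T(t)=\zeta(t/T)$. By \eqref{weak},
\begin{equation}\label{Q}
\ml Q_T[\phi]:=\eps\int u_1\phi+\iint f\zeta_Tw=\iint u\,\big(\zeta_T''w+\zeta_T'(2w_t-|D|^{2\delta}w)\big).
\end{equation}

\begin{lemma}\label{Lrad}
Fix $B\ge1$, and let $\widehat\phi$ range over a bounded set of smooth functions supported in $\{1/2\le|\xi|\le2\}$. Let $T<T_\eps$, $N=T\lambda^\sigma$ and $\ml Q=\ml Q_T[\phi(\lambda\,\cdot)]$. Suppose that
\[
\lambda^{-1/B}\le N\le\lambda^{1-m},\qquad\int_0^T\!\!\int f\varphi\le\lambda^{-B},\qquad|\ml Q|\ge\lambda^B .
\]
Put $\Omega=\{T/2\le t\le T,\ N/C_1\le\lambda|x|\le C_1N\}$. There is $B'=B'(B,n,\sigma,\delta)$ such that, for $\lambda$ below a threshold independent of $\eps$,
\[
\iint_\Omega f\gtrsim\mu(\lambda^{B'})\,|\ml Q|^p\lambda^{(p-1)\omega}N^\beta .
\]
\end{lemma}
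\begin{proof}
Let $\Psi$ be the factor multiplying $u$ in \eqref{Q}. It is supported in $T/2\le t\le T$. Since $T\lambda^{2\delta}\le1$, we may apply \eqref{stat}. This gives $|\Psi|\lesssim T^{-1}\lambda^\sigma N^{-n/2}$. Outside $\Omega$ it gives $|\Psi|\lesssim(N+\lambda|x|)^{-k}$ for every $k$, and hence $|\Psi|\lesssim\lambda^k\varphi$ for every $k$.

As $|u|\le1+f/\mu(1)$, the complement of $\Omega$ contributes at most $|\ml Q|/4$ to \eqref{Q}. So does the part of $\Omega$ where $|u|\le\lambda^{B'}$, if $B'$ is large. On the rest of $\Omega$, H\"older's inequality gives
\[
|\ml Q|^p\lesssim\big(T^{-1}\lambda^\sigma N^{-n/2}\big)^p\,|\Omega|^{p-1}\,\mu(\lambda^{B'})^{-1}\iint_\Omega f .
\]
Inserting $|\Omega|\approx T(N/\lambda)^n$ and $T=N\lambda^{-\sigma}$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{Tfail}}
Here $\omega=0$ and $\beta\ge0$. We fix $\eps$ and allow constants to depend on it. Suppose that $T_\eps=\infty$. Since $\ml J\ge\eps M/2$, estimate \eqref{TA} gives $\ml J(R)\lesssim(\log R)^{\gamma/(p-1)}$. For integers $j\ge0$ put
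\[
\ml C_j=\{t\le2^{\sigma j},\ |x|\le2^j\},\qquad\ml M(j)=\eps M+\iint_{\ml C_j}f,\qquad\Delta_j=\iint_{\ml C_j\setminus\ml C_{j-1}}f,
\]
with $\ml C_{-1}=\emptyset$. Then
\begin{equation}\label{poly}
\ml M(j)\lesssim\jb j^{\gamma/(p-1)} .
\end{equation}

Fix a real $\phi$ as in Lemma \ref{Lrad} with $\phi(0)=1$. Let $\lambda=2^{-j}$, $w=w[\phi(\lambda\,\cdot)]$ and $2\lambda^{-\sigma}\le T\le\lambda^{-2\delta}$. For $t\le T$, \eqref{amp} and \eqref{stat} give
\[
|w-1|\lesssim t\lambda^\sigma+\lambda|x|,\qquad|w|\lesssim(1+t\lambda^\sigma+\lambda|x|)^{-n/2}.
\]
We use the first bound in $\ml C_j$ and the second outside it. As $j\to\infty$, uniformly in $T$,
\[
\big|\ml Q_T[\phi(\lambda\,\cdot)]-\ml M(j)\big|\le o(1)+E_j,\qquad E_j:=C\sum_{i\ge0}2^{-|i-j|/2}\Delta_i .
\]
By \eqref{poly}, $\sum_{j=S}^{2S}E_j\lesssim\ml M(3S)$ for large integers $S$.

Suppose first that $\ml M(3S)\le c_1S\ml M(S)$, where $c_1$ is a small constant. Then $E_j\le\ml M(S)/4$ for at least $S/2$ values of $j\in[S,2S]$. For these $j$ we have $\ml Q_T[\phi(\lambda\,\cdot)]\ge\ml M(S)/2$. Apply Lemma \ref{Lrad} with $N=2^i$, for each integer $i$ with $(m-1)j/2\le i\le(m-1)j$. Its second hypothesis holds because $\int_0^T\int f\varphi\lesssim\ml J(2T)$. We obtain at least $cS^2$ regions
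\[
t\approx2^{i+\sigma j},\qquad|x|\approx2^{i+j},
\]
and the integral of $f$ over each of them is at least $cS^{-\gamma}\ml M(S)^p$. These regions have bounded overlap because $\sigma\ne1$. They lie in $\ml C_{LS}$ for a fixed integer $L\ge3$. Since $\ml M\ge\eps M$, we conclude that
\[
\ml M(LS)\ge cS^{2-\gamma}\ml M(S).
\]
If instead $\ml M(3S)>c_1S\ml M(S)$, the same inequality holds trivially. So it holds for all large $S$. As $\gamma<2$, the function $\ml M$ then grows faster than any power, which contradicts \eqref{poly}. \qed

\subsection{Proof of Theorem \ref{Tcrit}(ii)}
With $\mu\equiv1$, estimate \eqref{TA} reads
\begin{equation}\label{cap}
\eps M/2\le\ml J(R)\lesssim R^{\omega/\sigma},\qquad R_*\le R<T_\eps .
\end{equation}
This settles the case $p<\pc$, where $\omega<0$. So let $\pc\le p<p_*$. This means that
\[
0\le\omega<\beta,\qquad A:=(m-1)\beta-(p-1)\omega>0 .
\]
We write $U\lessapprox V$ if, for every $\eta'>0$, we have $U\le\eps^{-\eta'}V$ for all small $\eps$.

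\paragraph{Step 1: exponents.}
Put
\[
\theta:=\frac m{2\delta},\qquad a_*:=\frac{\sigma\beta+(p-1)\omega}{\sigma+p-1},\qquad\Phi(a):=\frac{pa+A}m .
\]
We have $\omega<a_*<\beta$. Direct computation, using $\sigma>1$ for the two inequalities, gives
\begin{equation}\label{rel}
\sigma\theta>1,\qquad p(a_*-\omega)>\beta-\omega,\qquad\theta\big(\Phi(a_*)-a_*\big)=\beta-a_*=\frac{p-1}\sigma(a_*-\omega).
\end{equation}
We claim that $a_*\le n/(p+1)$. Indeed,
\[
(\sigma+p-1)\big(n-(p+1)a_*\big)=\sigma p(p+1)-\tfrac12(2-\sigma)np(p-1).
\]
This is positive if $\sigma\ge2$. If $\sigma<2$, then \eqref{ident} and $\beta>\omega$ bound the subtracted term by $(2-\sigma)(p-1+\sigma(p+1))\le2p<\sigma p(p+1)$.

Let $a_0=0$ and $a_{k+1}=\Phi(a_k)$. Since $a_{k+1}-a_k=(p/m)^ka_1$, this sequence increases and $a_k/p^k\to0$. The affine function $\Phi(a)-a$ is positive at $0$ and at $a_*$. So there is $J\ge0$ with $a_J<a_*\le a_{J+1}$. Put
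\[
W_k(\rho):=\eps^{p^k}\rho^{a_k},\qquad\text{so that}\qquad W_{k+1}(\rho^m)=W_k(\rho)^p\rho^A .
\]

\paragraph{Step 2: scales.}
Let $\ell_*$ be the minimum of $p^k/(a_k-\omega)$ over all $k$ with $a_k>\omega$. Let $I\ge1$ be the largest index at which it is attained, and put $\rho_*=\eps^{-\ell_*}$. Then
\begin{equation}\label{below}
W_k(\rho)\le\rho^\omega\quad\text{for all }k\ge0\text{ and }1\le\rho\le\rho_*,\qquad W_I(\rho_*)=\rho_*^\omega .
\end{equation}
For $\eta\ge0$ define
\begin{gather*}
\rho_I=\rho_*^{1+\eta},\qquad\rho_j=\rho_I^{m^{j-I}}\quad(0\le j\le I),\qquad T_*=\rho_I^{1/\theta},\\
P(t)=\eps^{p^{J+1}}\jb t^{\theta(a_{J+1}-a_*)} .
\end{gather*}
The function $P$ is non-decreasing. We claim that there is $c>0$ such that, for all sufficiently small $\eta\ge0$,
\begin{align}
W_k(\rho_j)&\le W_j(\rho_j)&&(k\le J+1,\ j\le I),\label{I1}\\
\rho_j^{a_*}P(\rho_j^{2\delta})&\lesssim\eps^cW_j(\rho_j)&&(j<I),\label{I2}\\
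P(T_*)\,T_*^{(a_*-\omega)/\sigma}&\lesssim\eps^c .\label{I3}
\end{align}
By the recursion for $W_k$, \eqref{I1} is equivalent to $W_{k+I-j}(\rho_I)\le W_I(\rho_I)$. For $\eta=0$ this follows from \eqref{below}, and equality forces $k+I-j\le I$. So it remains true for small $\eta>0$.

The other two claims are strict inequalities between exponents of $\eps$, so it suffices to check them for $\eta=0$. Put $N=\rho_j^{m-1}$ and $Z_j=W_j(\rho_j)\rho_j^{-\omega}\le1$. Then $Z_{j+1}=Z_j^pN^{\beta-\omega}$. Using \eqref{I1}, we get
\[
\frac{\rho_j^{a_*}P(\rho_j^{2\delta})}{W_j(\rho_j)}\approx\frac{W_{J+1}(\rho_{j+1})}{N^{a_*}W_j(\rho_j)}\le N^{\omega-a_*}\frac{Z_{j+1}}{Z_j}=Z_{j+1}^{1-1/p}\,N^{\omega-a_*+(\beta-\omega)/p}.
\]
The last exponent is negative by \eqref{rel}, which proves \eqref{I2}. Next, $P(T_*)\approx W_{J+1}(\rho_I)\rho_I^{-a_*}\le\rho_I^{\omega-a_*}$. Together with $\sigma\theta>1$ this proves \eqref{I3}.

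Now fix a small $\eta>0$. We suppose that $T_\eps>2\rho_I^\sigma$ for arbitrarily small $\eps$, and we derive a contradiction. Note that $T_*<\rho_I^\sigma$.

\paragraph{Step 3: the propagator.}
Put $Y_a=L^{b_a}\cap L^\infty$ and $X_a=L^{pb_a}\cap L^\infty$. For $0\le a'\le a\le a_*$ and $t\le T_*$ we claim that
\begin{equation}\label{ker}
\|K_1(t)\|_{Y_{a'}\to X_a}^p\lessapprox\jb t^{-1+\theta(\Phi(a')-a)},
\end{equation}
and that $K_0^\lo$ obeys the same bound.

The high frequencies decay exponentially by Lemma \ref{Lhigh}, and Bernstein's inequality controls the $L^\infty$ norm of the low frequencies. Let $t\ge1$. For $\lambda\ge t^{-1/\sigma}$, the right side of \eqref{master} is comparable to
\[
t^{\beta-a-1}\lambda^{(\sigma-1)(a_*-a)+p(a_*-a')}e^{-ct\lambda^{2\delta}} .
\]
The power of $\lambda$ is non-negative. So this is bounded by a multiple of its value at $\lambda=t^{-1/(2\delta)}$, which is the right side of \eqref{ker}. There are $O(\log(2+t))$ such $\lambda$. For $\lambda<t^{-1/\sigma}$, Lemma \ref{Llow}(b) gives a geometric series dominated by its term at $\lambda\approx t^{-1/\sigma}$. For $t\le1$ the whole series is geometric. This proves \eqref{ker}.

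\paragraph{Step 4: upper bounds for the source.}
Put $C_0=(J+2)^{p-1}$ and $U_1=\eps u_\lin$. For $k=1,\dots,J$ define
\[
f_k=\min\{f-f_1-\dots-f_{k-1},\ C_0|U_k|^p\},\qquad U_{k+1}=\ml K[f_k].
\]
Finally, put $f_*=f-f_1-\dots-f_J$ and $U_*=\ml K[f_*]$. Then $u=U_1+\dots+U_{J+1}+U_*$, and the convexity of $|\cdot|^p$ gives
\[
0\le f_*\le C_0\big(|U_{J+1}|^p+|U_*|^p\big).
\]
We claim that, for $t\le T_*$,
\begin{equation}\label{gen}
\|U_k(t)\|_{X_a}^p\lessapprox\eps^{p^k}\jb t^{-1+\theta(a_k-a)}
\end{equation}
holds for $k\le J$ with $a\in\{a_k,a_*\}$, and for $k=J+1$ with $a=a_*$. For $k\le J$ the same bound then holds for $\|f_k(t)\|_{Y_a}$.

For $k=1$, use \eqref{ker} with $a'=0$ and the admissibility of the data. Assume \eqref{gen} for some $k\le J$, and consider $U_{k+1}$. On $s\le t/2$, use \eqref{ker} with $a'=a_k$, together with $\|f_k(s)\|_{Y_{a_k}}\lessapprox\eps^{p^k}\jb s^{-1}$. On $s\ge t/2$ the same choice works if $a\le a_{k+1}$, because the exponent of $\jb{t-s}$ is then at least $-1/p>-1$. In the remaining case $a=a_*>a_{k+1}$, use $a'=a_*$ on $s\ge t/2$. The $p$th power of this contribution is
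\[
\lessapprox\eps^{p^{k+1}}\jb t^{-1+\theta(\Phi(a_*)-a_*-p(a_*-a_k))} .
\]
This suffices, since $\Phi(a_*)-a_{k+1}=\frac pm(a_*-a_k)\le p(a_*-a_k)$. So \eqref{gen} is proved.

Now suppose that $\|U_*(s)\|_{X_{a_*}}^p\le\jb s^{-1}P(s)$ on $[0,t]$, where $t\le T_*$. Then, on that interval,
\begin{equation}\label{last}
\|f_*(s)\|_{Y_{a_*}}\lessapprox\jb s^{-1}P(s).
\end{equation}
By \eqref{ker} with $a'=a=a_*$, \eqref{rel} and \eqref{I3},
\[
\|U_*(t)\|_{X_{a_*}}^p\lessapprox\jb t^{-1+\beta-a_*}P(t)^p\lesssim\eps^{c(p-1)}\jb t^{-1}P(t).
\]
The function $U_*$ is continuous and $U_*(0)=0$. Hence the supposition, and with it \eqref{last}, holds on all of $[0,T_*]$ for small $\eps$.

\paragraph{Step 5: late sources cannot cancel early ones.}
Fix $j<I$. Write $\rho=\rho_j$, $W=W_j(\rho_j)$ and $T=\rho^{2\delta}\le T_*$. Put $s_0=\rho^{\sigma_0}$, where $1/\theta<\sigma_0<\sigma$.

Let $\Xi(t,x)$ satisfy $|\widehat\Xi(t,\xi)|\lesssim\rho^n$ and have frequency support in $\{|\xi|\le2/\rho'\}$, where $\rho'\ge\rho$. For $a\le a_*$ we have $b_a\le2$, so the Hausdorff--Young inequality gives $\|\Xi(t)\|_{b_a'}\lesssim\rho^a(\rho/\rho')^{n-a}$. We pair this with $f_k$ using $a=a_k$, and with $f_*$ using $a=a_*$. By \eqref{I1} and \eqref{I2},
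\begin{equation}\label{E1}
\int_0^T\!\!\int f|\Xi|\lessapprox\Big(\frac\rho{\rho'}\Big)^{n-a_*}\Big(\sum_{k=1}^JW_k(\rho)+\rho^{a_*}P(T)\Big)\lesssim\Big(\frac\rho{\rho'}\Big)^{n-a_*}W .
\end{equation}
For times after $s_0$ we use $a=a_*$ in every term. Since $s_0^\theta/\rho$ is a positive power of $1/\eps$,
\begin{equation}\label{E2}
\int_{s_0}^T\!\int f|\Xi|\lessapprox\sum_{k=1}^JW_k(\rho)\Big(\frac\rho{s_0^\theta}\Big)^{a_*-a_k}+\rho^{a_*}P(T)\lesssim\eps^cW .
\end{equation}

\paragraph{Step 6: the iteration.}
We show by induction on $j=0,\dots,I$ that
\begin{equation}\label{ind}
\ml M_j:=\eps+\int_0^{\rho_j^{1/\theta}}\!\!\int_{|x|\le\rho_j}f\ \gtrapprox\ W_j(\rho_j).
\end{equation}
For $j=0$ this is trivial. Assume it for some $j<I$, and keep the notation of Step 5.

Choose $c_0\le1/2$ with $C_1(2c_0)^{\sigma-1}\le1$. Choose a Schwartz function $\phi\ge0$ with $\phi\ge1$ on the unit ball and with $\widehat\phi$ supported in $\{|\xi|\le c_0\}$; a multiple of the square of a suitable band-limited function will do. Put $\phi_\rho=\phi(\cdot/\rho)$ and $w=w[\phi_\rho]$. Then
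\[
\ml Q_T[\phi_\rho]=\eps\int u_1\phi_\rho+\int_0^{s_0}\!\!\int f\phi_\rho+\int_0^{s_0}\!\!\int f(w-\phi_\rho)+\int_{s_0}^T\!\int f\zeta_Tw .
\]
The first two terms add up to at least $c\ml M_j$, because $\int u_1\phi_\rho\to M\phi(0)$ and $s_0\ge\rho^{1/\theta}$. The third is $\lessapprox s_0\rho^{-\sigma}W$ in absolute value, by \eqref{amp} and \eqref{E1}. The fourth is $\lessapprox\eps^cW$ in absolute value, by \eqref{E2}. Hence $\ml Q_T[\phi_\rho]\gtrapprox W$.

Fix a small $\eta'>0$ and decompose $\phi_\rho=\sum_\lambda P_\lambda\phi_\rho$. By \eqref{E1} and the inequality $\eps=W_0(\rho)\le W$, the frequencies $\lambda<\eps^{\eta'}/\rho$ together contribute $\lessapprox\eps^{\eta'(n-a_*)}W$ to $\ml Q_T[\phi_\rho]$. Only $O(\log(1/\eps))$ other frequencies occur. So there is $\lambda$ with
\[
\eps^{\eta'}/\rho\le\lambda\le2c_0/\rho,\qquad|\ml Q_T[P_\lambda\phi_\rho]|\gtrapprox W .
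\]
We have $P_\lambda\phi_\rho=(\lambda\rho)^n\widetilde\phi(\lambda\,\cdot)$, where $\lambda\rho\le1$ and the Fourier transform of $\widetilde\phi$ is $\chi(\xi)\widehat\phi(\lambda\rho\xi)$. These functions form a bounded set, so we may apply Lemma \ref{Lrad} to $\widetilde\phi$. Its hypotheses hold for some $B$, for three reasons:
\begin{itemize}
\item $\eps^{\sigma\eta'}\rho^{m-1}\le T\lambda^\sigma\le\rho^{m-1}\le\lambda^{1-m}$;
\item $\int_0^T\int f\varphi\lesssim\ml J(2\rho_I^\sigma)\lesssim\rho_I^\omega$ by \eqref{cap};
\item $W\ge\eps$, and $\log(1/\lambda)\approx\log\rho_I\approx\log(1/\eps)$.
\end{itemize}
On $\Omega$ we have $t\le T=\rho_{j+1}^{1/\theta}$ and $|x|\le C_1T\lambda^{\sigma-1}\le\rho^m=\rho_{j+1}$. Therefore
\[
\ml M_{j+1}\gtrapprox W^p\lambda^{(p-1)\omega}(T\lambda^\sigma)^\beta\gtrsim\eps^{C\eta'}W^p\rho^A=\eps^{C\eta'}W_{j+1}(\rho_{j+1}),
\]
with $C$ independent of $\eta'$. Since $\eta'$ is arbitrary, \eqref{ind} follows.

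Finally, \eqref{ind} with $j=I$ and \eqref{cap} give
\[
\rho_I^\omega\,\rho_*^{\eta(a_I-\omega)}=W_I(\rho_I)\lessapprox\ml M_I\lesssim\ml J(2\rho_I^\sigma)\lesssim\rho_I^\omega .
\]
This is impossible for small $\eps$, because $a_I>\omega$ and $\rho_*=\eps^{-\ell_*}$. Hence $T_\eps\le2\eps^{-\sigma\ell_*(1+\eta)}$ for all small $\eps$. \qed

\end{document}
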